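\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[skip=0.75\baselineskip,indent=0pt]{parskip}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\arxivref}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}
\title{An Explicit Isosceles-Free Set of Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
{\setlength{\parskip}{0pt}\maketitle}

\begin{abstract}
\noindent We give a short proof of Korsky's theorem that $\Omega(n)$ points can be chosen from the $n\times n$ integer grid with no three forming an isosceles triangle, degenerate or not. The points are given by a formula and lie near a line whose slope is the golden ratio. The proof needs neither primes nor induction, and one infinite set works for every $n$.
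\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $I_n=\{0,1,\ldots,n-1\}$. Call a set $A\subset\Z^2$ \emph{isosceles-free} if no point of $A$ is equidistant from two other points of $A$. In particular, no point of $A$ may be the midpoint of two others. We denote by $F(n)$ the maximum size of an isosceles-free subset of $I_n^2$. Korsky~\cite{korsky} recently proved that $F(n)\gg n$. We give a simpler proof of his theorem, in the following form.

\begin{theorem}\label{thm:main}
There is an isosceles-free set $A\subset\Z^2$ with $|A\cap I_n^2|\ge10^{-77}n$ for every $n\ge1$. In particular, $F(n)\ge10^{-77}n$ for every $n\ge1$.
\end{theorem}

The possibility of a linear lower bound was raised by Erd\H{o}s~\cite{erdos} in 1973, in connection with a question of Riddell. Versions of the grid problem were later posed by Wu~\cite{wu} and by Ellenberg and Jain~\cite{ellenbergjain}. A fuller history is given in~\cite{korsky}.

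Placing one of Behrend's progression-free sets~\cite{behrend} on a line gives $F(n)\ge n^{1-o(1)}$. Random selection with deletion gives $F(n)\gg n/\sqrt{\log n}$, as shown by Charton, Ellenberg, Wagner and Williamson~\cite{patternboost}, and Song~\cite{song} gained a factor $\sqrt{\log\log n}$ from a colouring theorem for sparse hypergraphs. In the other direction, Croot, Mao, Pohoata, Sheffer and Yip~\cite{croot} proved that
\[
 F(n)\ll n^2\exp\!\left(-c_0\cdot\frac{\log n}{\log\log n}\right)
\]
for an absolute constant $c_0>0$.

Korsky's proof is an induction on $n$. He arranges smaller solutions along a line modulo a prime $p\asymp n^{3/4}$, which controls noncollinear triangles. To control collinear ones, he labels the smaller solutions modulo a second prime $q\asymp n^{3/16}$. Each scale needs a new prime and a new slope, and the induction hypothesis is strengthened to cover every intercept so that the labels can be imposed.

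We keep two ideas from that proof. The first is to confine the points to the vicinity of a line and to use the orthogonality of the base and the median of an isosceles triangle. The second is to exclude midpoints with a label recording the parities of some digits and the sum of their squares. This label combines Behrend's sphere argument with the classical progression-free set of integers whose digits are $0$ or $1$ (see~\cite{erdosturan}).

The new step is to work near a real line whose slope is the golden ratio. The standard norm argument showing that this number is badly approximable (see~\cite[Chapter XI]{hardywright}) then controls noncollinear triangles at all scales at once. As a result, the primes and the induction are no longer needed, and the label only has to be defined on blocks of ten digits in a fixed base. We have not tried to optimise the constant.

\section{Proof of the linear bound}
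\label{sec:proof}

Let $\theta=(1+\sqrt5)/2$, so that $\theta^2=\theta+1$. For $z=(z_1,z_2)$, put
\[
 s(z)=z_1+\theta z_2,\qquad t(z)=z_2-\theta z_1.
\]
Up to scale, these are the coordinates of $z$ along and across the line of slope $\theta$. The first lemma says that a noncollinear isosceles triangle cannot have all its sides very nearly parallel to this line. The second gives a very flat sequence with no midpoints, which we then tilt to slope $\theta$.

\begin{lemma}\label{lem:golden}
Every noncollinear isosceles triangle in $\Z^2$ has a side vector $z$ with $|s(z)|\le4|t(z)|^3$.
\end{lemma}

\begin{proof}
Expanding the products gives
\[
 s(u)s(v)+t(u)t(v)=(1+\theta^2)\,u\cdot v,\qquad
 s(z)t(z)=\theta\,(z_2^2-z_1z_2-z_1^2).
\]
If $z\in\Z^2$ is nonzero, then $s(z)$ and $t(z)$ are nonzero because $\theta$ is irrational, so the second identity gives $|s(z)t(z)|\ge1$.

Suppose that the triangle has apex $a$ and base $bc$, and let $h$ be the largest value of $|t|$ on its three sides. The integer vectors $u=b-c$ and $v=(b-a)+(c-a)$ are nonzero and orthogonal, with $|t(u)|\le h$ and $|t(v)|\le2h$. By the first identity, $|s(u)s(v)|=|t(u)t(v)|$. Therefore
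\[
 |s(u)|\le|s(u)s(v)t(v)|=|t(u)|\,|t(v)|^2\le4h^3,
\]
and in the same way $|s(v)|\le|t(u)|^2\,|t(v)|\le2h^3$. The sides are $u$ and $(v\pm u)/2$, so all three satisfy $|s|\le4h^3$. Take the side on which $|t|=h$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $B=10^7$. There are integers $x_k,y_k$, for $k=0,1,2,\ldots$, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] If $k<\ell$, then $x_\ell-x_k\ge B\bigl(|y_\ell-y_k|+1\bigr)^3$.
\item[\textup{(ii)}] For every $k$ we have $0\le y_k\le x_k\le2B^{10}k$.
\item[\textup{(iii)}] If $x_k+x_m=2x_\ell$ and $y_k+y_m=2y_\ell$, then $k=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the base-$B$ expansion of $k$ into blocks of ten digits. Thus for $j\ge0$, the block $k^{(j)}\in I_B^{10}$ is the vector of digits in places $10j,\ldots,10j+9$. Give a block $d=(d_0,\ldots,d_9)$ the label
\[
 g(d)=3^{10}\lVert d\rVert_2^2+\sum_{i=0}^9 3^i\,(d_i\bmod2),
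\]
which satisfies $0\le g(d)<10\cdot3^{10}B^2<B^3/2$. Define
\[
 x_k=\sum_{j\ge0}B^{9j+10}\left\lfloor\frac{k}{B^{10j}}\right\rfloor,
 \qquad
 y_k=\sum_{j\ge0}B^{3j}\,g\bigl(k^{(j)}\bigr).
\]
Both sums have finitely many nonzero terms, and the labels are the base-$B^3$ digits of $y_k$.

For (i), let $j$ be the highest block in which $k$ and $\ell$ differ. In passing from $x_k$ to $x_\ell$, the $j$th floor increases and no floor decreases, so $x_\ell-x_k\ge B^{9j+10}$. The base-$B^3$ digits of $y_k$ and $y_\ell$ agree above place $j$, so $|y_\ell-y_k|+1\le B^{3j+3}$. These two bounds give (i).

For (ii), we have $x_k\le B^{10}k\sum_{j\ge0}B^{-j}\le2B^{10}k$. Since $x_0=y_0=0$, the inequality $y_k\le x_k$ follows from (i).

For (iii), the labels are less than $B^3/2$, so there are no base-$B^3$ carries on either side of $y_k+y_m=2y_\ell$. Hence $g(k^{(j)})+g(m^{(j)})=2g(\ell^{(j)})$ for every $j$. The last ten ternary digits of a label are each $0$ or $1$, so these too add without carries. Comparing them shows that corresponding digits of $k$ and $m$ have the same parity, and the remaining terms give
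\begin{equation}\label{eq:squares}
 \lVert k^{(j)}\rVert_2^2+\lVert m^{(j)}\rVert_2^2=2\lVert\ell^{(j)}\rVert_2^2.
\end{equation}
Because the parities agree, there is an integer $\ell'$ whose base-$B$ digits are the averages of those of $k$ and $m$. Each floor in the definition of $x_k$ is a linear function of the digits of $k$, so $x_{\ell'}=(x_k+x_m)/2=x_\ell$. By (i), $\ell'=\ell$. Thus $\ell^{(j)}$ is the midpoint of $k^{(j)}$ and $m^{(j)}$. The parallelogram law and \eqref{eq:squares} now give $k^{(j)}=m^{(j)}$ for every $j$, so $k=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $x_k,y_k$ as in Lemma~\ref{lem:flat}, let $A$ consist of the points
\[
 P_k=\bigl(x_k,\ \lfloor\theta x_k\rfloor+2y_k\bigr),\qquad k=0,1,2,\ldots.
\]
They are distinct by (i). By (ii), both coordinates of $P_k$ lie between $0$ and $4x_k\le B^{11}k$. Hence $P_k\in I_n^2$ whenever $0\le k<n/B^{11}$, and so $|A\cap I_n^2|\ge n/B^{11}=10^{-77}n$. To see that $A$ is isosceles-free, we use
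\begin{equation}\label{eq:height}
 t(P_k)=2y_k-\{\theta x_k\},
\end{equation}
where the braces denote the fractional part.

Let $k<\ell$, and put $z=P_\ell-P_k$ and $h=|y_\ell-y_k|+1$. Then $|t(z)|\le2h$ by \eqref{eq:height}, and $z_1\ge Bh^3$ by (i). Consequently
\[
 s(z)=(1+\theta^2)z_1+\theta\,t(z)\ge Bh^3-4h>32h^3\ge4|t(z)|^3.
\]
By Lemma~\ref{lem:golden}, $A$ contains no noncollinear isosceles triangle.

A collinear one would give $P_k+P_m=2P_\ell$ with $k\ne m$. The first coordinates give $x_k+x_m=2x_\ell$. Applying $t$ and using \eqref{eq:height}, we get
\[
 2(y_k+y_m-2y_\ell)=\{\theta x_k\}+\{\theta x_m\}-2\{\theta x_\ell\}.
\]
The left side is an even integer and the right side lies strictly between $-2$ and $2$. Hence $y_k+y_m=2y_\ell$, contradicting (iii).
\end{proof}

\end{document}
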